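\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{Fundamental solution to the heat equation\\
with a diffusive dynamical boundary condition:\\
a short proof by Green's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishige, Katayama, and Kawakami that identifies
the fundamental solution to the heat equation in a half-space with a diffusive dynamical
boundary condition. Conservation of mass, the semigroup property, and uniqueness all follow
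from one application of Green's identity at an interior point.
No energy estimate or comparison principle is needed.
We also obtain their pointwise bounds, in a sharper form, from a single change of variables.
\end{abstract}

\section{Introduction}
Let $N\ge2$ and $\Omega:=\R^{N-1}\times(0,\infty)$. This paper concerns the problem
\begin{equation}
\tag{HDD}\label{HDD}
\left\{
\begin{array}{ll}
\epsilon\partial_tu-\Delta u=0 & \mbox{in}\quad\Omega\times(0,\infty),\vspace{3pt}\\
\delta\partial_tu-k\Delta'u-\partial_{x_N}u=0\quad
 & \mbox{on}\quad\partial\Omega\times(0,\infty),\vspace{3pt}\\
u=\phi & \mbox{in}\quad\Omega\times\{0\},\vspace{3pt}\\
u=\psi & \mbox{on}\quad\partial\Omega\times\{0\},
\end{array}
\right.
\end{equation}
where $\epsilon>0$, $\delta>0$, $k\ge0$, and $\Delta'$ is the Laplacian in the first $N-1$ variables.
The second equation describes a boundary that stores heat and, if $k>0$, conducts it.
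The data $\phi$ and $\psi$ are unrelated, so a solution may be discontinuous at
$\partial\Omega\times\{0\}$.

Ishige, Katayama, and Kawakami constructed the fundamental solution to problem~\eqref{HDD}
in \cite{IKK25} for $k=0$ and in \cite{IKK26} for all $k\ge0$.
Our aim is a simpler proof of the main result of the latter paper, \cite[Theorem~1.1]{IKK26},
and of the accompanying bounds, \cite[Theorem~1.2]{IKK26}.
We do not revisit their applications to decay estimates and diffusion limits.
\medskip

Our notation mostly follows \cite{IKK26}.
Points of $\Ob$ are written $x=(x',x_N)$, and we put $x^*:=(x',-x_N)$ and
$D:=\Ob\times\Ob\times(0,\infty)$.
The Gauss kernel of $\R^d$ and the Dirichlet heat kernel of $\Omega$ are
\[
\Gamma_d(x,t):=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}},\qquad
G_0(x,y,t):=\Gamma_N(x-y,t)-\Gamma_N(x-y^*,t).
\]
We combine Lebesgue measure and the surface measure $\sigma$ into one measure $\mu$ on $\Ob$:
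\[
\int f\,\dee\mu:=\int_\Omega f\,\dee y+\frac\delta\epsilon\int_{\partial\Omega}f\,\dee\sigma .
\]
As in \cite{IKK26}, we call $u:\Ob\times[0,\infty)\to\R$ a \emph{classical solution}
if it satisfies \eqref{HDD} pointwise, its restrictions to $\Omega\times[0,\infty)$ and to
$\partial\Omega\times[0,\infty)$ are each continuous, and
\[
u\in C^{2;1}(\Ob\times(0,\infty))\ \mbox{ if }k>0,\qquad
u\in C^{2;1}(\Omega\times(0,\infty))\cap C^{1;1}(\Ob\times(0,\infty))\ \mbox{ if }k=0 .
\]
Nothing is assumed about the derivatives of $u$ as $|x|\to\infty$ or as $t\to0^+$.

\begin{theorem}[{\cite[Theorem~1.1]{IKK26}}]
\label{T1}
Let $\epsilon>0$, $\delta>0$, and $k\ge0$. For $(x,y,t)\in D$, put
\begin{align}
\label{H}
H(x,y,t)&:=-2\int_0^t\Gamma_{N-1}\Bigl(x'-y',\frac{t-\tau}\epsilon+\frac k\delta\tau\Bigr)\,
\partial_{x_N}\Gamma_1\Bigl(x_N+y_N+\frac\tau\delta,\frac{t-\tau}\epsilon\Bigr)\,\dee\tau,\\
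G(x,y,t)&:=G_0\Bigl(x,y,\frac t\epsilon\Bigr)+\frac1\delta H(x,y,t).
\end{align}
The kernel $G$ has the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $G(x,y,t)=G(y,x,t)>0$ in $D$.
\item For each $y\in\Ob$, the function $(x,t)\mapsto G(x,y,t)$ solves the first two equations
of \eqref{HDD}.
\item $\int G(x,y,t)\,\dee\mu(y)=1$ for all $x\in\Ob$ and $t>0$.
\item $G(x,y,t+s)=\int G(x,z,t)G(z,y,s)\,\dee\mu(z)$ for all $x,y\in\Ob$ and $t,s>0$.
\item For each $(\phi,\psi)\in BC(\Omega)\times BC(\partial\Omega)$, problem~\eqref{HDD} has
exactly one bounded classical solution. For $x\in\Ob$ and $t>0$, it is given by
\begin{equation}
\label{sol}
u(x,t)=\int_\Omega G(x,y,t)\phi(y)\,\dee y
+\frac\delta\epsilon\int_{\partial\Omega}G(x,y,t)\psi(y)\,\dee\sigma(y).
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{IKK26}, assertion~(3) is obtained by computing the integrals.
Assertion~(4) and the uniqueness in~(5) rest on a separate T\"acklind-type theorem,
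which is proved by weighted energy estimates iterated over expanding balls and short time steps.
For $k=0$, the paper \cite{IKK25} relies instead on a comparison principle of
Giga and Hamamuki~\cite{GH}.

We reverse the order of the argument. We first show that every bounded classical solution satisfies
\begin{equation}
\label{rep}
u(x,t)=\int G(x,y,t)u(y,0)\,\dee\mu(y).
\end{equation}
By continuity, it is enough to do this for $x\in\Omega$.
At such a point $H$ is negligible as $t\to0^+$, so the proof needs neither the mass of $G$
nor its initial behavior at boundary points.
Formula~\eqref{rep} gives uniqueness. With $u\equiv1$ it is assertion~(3),
and with $u(x,t)=G(x,y,t+s)$ it is assertion~(4).
\medskip

The second theorem describes the size of $H$ by one expression on all of $D$.
Its two assertions together give \cite[Theorem~1.2]{IKK26},
where $h_1$ and $h_2$ are denoted by $\overline h$ and $\underline h$.

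\begin{theorem}
\label{T2}
Let $\epsilon,\delta,k>0$, $\Lambda:=\max\{\delta,k\epsilon\}$, and
$\lambda:=\min\{\delta,k\epsilon\}$. Write $r:=x_N+y_N$ and
\[
h:=\epsilon\Bigl(1+r\sqrt{\frac\epsilon t}+\frac{\sqrt{\epsilon t}}\delta\Bigr)^{-1}
\exp\Bigl(-\frac{\epsilon r^2}{4t}\Bigr).
\]
\begin{enumerate}[label={\rm(\arabic*)}]
\item With $C_0:=7(\Lambda/\lambda)^{(N-1)/2}$, we have
\begin{equation}
\label{bound}
C_0^{-1}h\,\Gamma_{N-1}\Bigl(x'-y',\frac{\lambda t}{\epsilon\delta}\Bigr)\le H(x,y,t)
\le C_0h\,\Gamma_{N-1}\Bigl(x'-y',\frac{\Lambda t}{\epsilon\delta}\Bigr)\quad\mbox{in }D.
\end{equation}
\item Divide $D$ into the sets
\[
\begin{array}{ll}
D_1:=\{\epsilon r^2<6t,\ t<12\delta^2/\epsilon\}, &
D_2:=\{\epsilon r^2<6t,\ t\ge12\delta^2/\epsilon\},\vspace{3pt}\\
D_3:=\{\epsilon r^2\ge6t,\ r+t/\delta<\delta/\epsilon\},\quad &
D_4:=\{\epsilon r^2\ge6t,\ r+t/\delta\ge\delta/\epsilon\},
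\end{array}
\]
and, for $j=1,2$, put
\[
h_j:=\begin{cases}
1 & \mbox{in }D_1,\\
\Gamma_1(r,t/(j\epsilon)) & \mbox{in }D_2\cup D_4,\\
(r+t/\delta)\,\Gamma_1(r,t/(j\epsilon)) & \mbox{in }D_3.
\end{cases}
\]
Then $C^{-1}h_2\le h\le Ch_1$ in $D$ for some $C=C(\epsilon,\delta)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\rm
Several ingredients are known, although we prove all that we use beyond the basic
properties of $\Gamma_d$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item From \cite{IKK25,IKK26} we take the formula for $G$, the identity~\eqref{Feq} used to check
the boundary condition, and the comparison~\eqref{freeze} of tangential Gaussians.
\item For $k>0$, and in another normalization, the same kernel was found earlier by
Casteras, Monsaingeon, and Nenna \cite[Section~4]{CMN} as the transition density of sticky
Brownian motion with boundary diffusion. They start from the stochastic differential equation
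and the joint law of position and local time from \cite{CM}.
\item The symmetry relation~\eqref{green} is well known; see \cite[Proposition~2.1]{MMS} and
\cite[Section~2]{CMN}. Testing a solution against a truncated backward kernel is the classical
uniqueness argument for the Cauchy problem in $\R^N$; see \cite[Chapter~1]{F}.
\item The value of the integral~\eqref{I} is the term with the complementary error function in
the transition density of sticky Brownian motion on a half-line; see
\cite[Corollary~3.11]{KPS} and \cite[Section~3.1]{GV}.
\end{enumerate}
\end{remark}

Section~\ref{S2} contains one lemma on the kernel and the proof of \eqref{rep}.
The two theorems are deduced in Section~\ref{S3}.

\section{Preliminaries}\label{S2}
We begin by removing two parameters. Put $\ell:=\delta/\epsilon$.
The substitution $x=\ell\tilde x$, $y=\ell\tilde y$, $t=\delta\ell\tilde t$ turns \eqref{HDD}
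into the same problem with $(\epsilon,\delta,k)$ replaced by $(1,1,k/\ell)$.
Mark the objects of the new problem by a tilde. Setting $\tau=\delta\ell\tilde\tau$ in \eqref{H},
we find
\[
G=\ell^{-N}\tilde G,\qquad \dee\mu=\ell^N\dee\tilde\mu,\qquad
H=\epsilon\ell^{1-N}\tilde H,\qquad h=\epsilon\tilde h .
\]
The Gaussians in \eqref{bound} acquire the factor $\ell^{1-N}$, the ratio $\Lambda/\lambda$ and the
sets $D_i$ are preserved, and $h_j$ changes by a constant factor on each $D_i$.
Hence we assume from now on that $\epsilon=\delta=1$. Then
\begin{equation}
\label{F}
H(x,y,t)=\int_0^tF\,\dee\tau,\qquad
F:=\Gamma_{N-1}(x'-y',t-\tau+k\tau)\,p(x_N+y_N+\tau,t-\tau),
\end{equation}
where
\[
p(\rho,s):=-2\partial_\rho\Gamma_1(\rho,s)=\frac{\rho}{2\sqrt\pi\,s^{3/2}}e^{-\frac{\rho^2}{4s}} .
\]
The letter $C$ stands for positive constants that need not be the same at each occurrence.
We use the following standard facts.
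\begin{enumerate}[label={\rm($\Gamma$\arabic*)}]
\item $\partial_t\Gamma_d=\Delta\Gamma_d$, $\int_{\R^d}\Gamma_d\,\dee x=1$, and
$|\partial_t^j\nabla^i\Gamma_d|\le Ct^{-(d+i+2j)/2}e^{-|x|^2/(8t)}$ for $i,j\ge0$.
\item If $g$ is a bounded Borel function on $\R^d\times[0,T)$ that is continuous at $(x_0,0)$, then
$\int_{\R^d}\Gamma_d(x-y,t)g(y,t)\,\dee y\to g(x_0,0)$ as $(x,t)\to(x_0,0^+)$.
\end{enumerate}

The first two equations of \eqref{HDD} can be written as $\partial_tu=Lu$ on $\Ob\times(0,\infty)$,
where
\[
Lu:=\Delta u\quad\mbox{in }\Omega,\qquad
Lu:=k\Delta'u+\partial_{x_N}u\quad\mbox{on }\partial\Omega .
\]
For a classical solution $u$, at any positive time, we have
\begin{equation}
\label{green}
\int w\,Lu\,\dee\mu=\int u\,Lw\,\dee\mu,\qquad w\in C_c^\infty(\Ob).
\end{equation}
Indeed, $\Delta'$ is symmetric on $\partial\Omega$, and the remaining terms cancel by Green's identity
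\[
\int_\Omega(w\Delta u-u\Delta w)\,\dee x
=-\int_{\partial\Omega}(w\,\partial_{x_N}u-u\,\partial_{x_N}w)\,\dee\sigma .
\]
If $k=0$, this identity follows by integrating over $\{x_N>\eta\}$ and letting $\eta\to0^+$,
since $u$, $\nabla u$, and $\Delta u=\partial_tu$ are continuous up to the boundary.

\begin{lemma}
\label{L}
The kernel $G$ is smooth and positive in $D$, and symmetric in $(x,y)$. Moreover:
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $a,T>0$ and $c_T:=1/(16(1+k)T)$. Each derivative $\partial^\alpha$ in $(x,y,t)$,
of order zero or more, satisfies
\[
|\partial^\alpha G(x,y,t)|\le Ce^{-c_T|x-y|^2}\quad\mbox{for }t\le T,
\]
provided that either $t\ge a$ or $\min\{x_N,|x-y|\}\ge a$.
\item $\partial_tG=L_xG$ in $D$.
\item Let $x_0\in\Omega$. If $g$ is a bounded Borel function on $\Ob\times[0,T)$ that is continuous
at $(x_0,0)$, then $\int G(x,y,t)g(y,t)\,\dee\mu(y)\to g(x_0,0)$ as $(x,t)\to(x_0,0^+)$.
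\end{enumerate}
\end{lemma}
{\bf Proof.}
Both $G_0\ge0$ and $F>0$ are symmetric in $(x,y)$, so $G$ is positive and symmetric.

Let $0\le\tau<t\le T$ and $x_N+y_N+t\ge a$. Write $s:=t-\tau$ and $\rho:=x_N+y_N+\tau$.
Since $s\le s+k\tau\le(1+k)T$ and $\rho\ge|x_N-y_N|$, property~($\Gamma$1) bounds each derivative
of $F$ in $(x,y,t,\tau)$ by
\[
Cs^{-m}e^{-\frac{\rho^2}{16s}}\,e^{-c_T|x-y|^2}
\]
for some $m>0$. Now $\rho+s=x_N+y_N+t\ge a$, so $s\ge a/2$ or $\rho\ge a/2$.
In both cases $s^{-m}e^{-\rho^2/(16s)}\le Cs$.
Thus all derivatives of $F$ are $O(t-\tau)$, locally uniformly in $D$, and $F$ extended by zero
to $\tau\ge t$ is smooth on $D\times[0,\infty)$.
We may therefore differentiate \eqref{F} under the integral sign, with no endpoint terms.
This shows that $H$ is smooth and that
\begin{equation}
\label{Hest}
|\partial^\alpha H(x,y,t)|\le Ct\,e^{-c_T|x-y|^2}
\quad\mbox{if}\quad t\le T\quad\mbox{and}\quad x_N+y_N+t\ge a .
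\end{equation}
The bound in assertion~(1) holds for $H$ by \eqref{Hest}, and for $G_0$ by ($\Gamma$1)
and $|x-y^*|\ge|x-y|$. Hence it holds for $G$.

Since $\Gamma_{N-1}$ and $p$ solve the heat equation, the product rule gives
\begin{equation}
\label{Feq}
(\partial_t-\Delta_x)F=0,\qquad(\partial_t-k\Delta'_x-\partial_{x_N})F=-\partial_\tau F .
\end{equation}
The first relation proves assertion~(2) for $x\in\Omega$.
For $x\in\partial\Omega$, where $G_0$ vanishes, the second gives
\[
(\partial_t-L_x)H=F|_{\tau=0}=\Gamma_{N-1}(x'-y',t)\,p(y_N,t)
=\partial_{x_N}G_0=-(\partial_t-L_x)G_0,
\]
which is assertion~(2) on the boundary.

In assertion~(3), the contribution of $H$ is $O(t)$ by \eqref{Hest}, because $x_N$ stays away
from zero. The kernel $G_0$ vanishes for $y\in\partial\Omega$, and its contribution tends to
$g(x_0,0)$ by ($\Gamma$2), applied to the odd extension of $g$ from $\Omega$ to $\R^N$.
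$\Box$

\begin{proposition}
\label{P}
Let $u$ be a classical solution to problem~\eqref{HDD} that is bounded on $\Ob\times[0,T]$.
Then \eqref{rep} holds for all $x\in\Ob$ and $t\in(0,T]$.
\end{proposition}
{\bf Proof.}
Fix $t\in(0,T]$. Both sides of \eqref{rep} are continuous in $x\in\Ob$, the right-hand side by
Lemma~\ref{L}\,(1). We may thus fix $x\in\Omega$.
Choose $\chi\in C_c^\infty(\R^N)$ equal to $1$ on the unit ball. For $R\ge1$ and $0<s<t$, set
\[
\chi_R(y):=\chi\Bigl(\frac{y-x}R\Bigr),\qquad v(y,s):=G(x,y,t-s),\qquad
A(s):=\int\chi_R\,u(\cdot,s)\,v(\cdot,s)\,\dee\mu .
\]
By Lemma~\ref{L}\,(3) with $g(y,\tau)=\chi_R(y)u(y,t-\tau)$, we have $A(s)\to u(x,t)$ as $s\to t^-$.
Since $u(y,s)\to u(y,0)$ for every $y\in\Ob$, dominated convergence gives
$A(s)\to\int\chi_R\,G(x,\cdot,t)\,u(\cdot,0)\,\dee\mu$ as $s\to0^+$.

We have $\partial_su=Lu$, and $\partial_sv=-Lv$ by Lemma~\ref{L}\,(2) and the symmetry of $G$.
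Hence \eqref{green} with $w=\chi_Rv$ yields
\[
A'(s)=\int u\,\bigl[L(\chi_Rv)-\chi_RLv\bigr]\,\dee\mu .
\]
The bracket vanishes for $|y-x|<R$. Elsewhere, by Lemma~\ref{L}\,(1) with $a=\min\{x_N,1\}$,
its absolute value is at most $C(|v|+|\nabla v|)\le Ce^{-c_T|x-y|^2}$, with $C$ independent of
$R$ and $s$. Integrating in $s$, we obtain
\begin{equation}
\label{tail}
\Bigl|u(x,t)-\int\chi_R\,G(x,\cdot,t)\,u(\cdot,0)\,\dee\mu\Bigr|
\le C\int_0^t\!\!\int_{\{|y-x|\ge R\}}|u(y,s)|\,e^{-c_T|x-y|^2}\,\dee\mu(y)\,\dee s .
\end{equation}
As $u$ is bounded, letting $R\to\infty$ proves \eqref{rep}.
$\Box$

\begin{remark}
\rm
The T\"acklind-type theorem \cite[Proposition~2.1]{IKK26} is not needed here, but it also follows
from \eqref{tail}, whose proof uses only that $u$ is bounded on bounded sets.
Suppose that such a solution has zero data and that
$\int_0^S\int|u|e^{-\gamma|y|^2}\,\dee\mu\,\dee s<\infty$ for some $S,\gamma>0$.
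The growth condition in \cite{IKK26} implies this, by the Cauchy--Schwarz inequality on dyadic shells.
Take $T=S/n$, with the integer $n$ so large that $c_T>\gamma$.
Letting $R\to\infty$ in \eqref{tail} gives $u=0$ for $t\le T$, and $n$ such steps give $u=0$ for $t\le S$.
\end{remark}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S3}
{\bf Proof of Theorem~\ref{T1}.}
Assertions~(1) and (2) are contained in Lemma~\ref{L}.
Assertion~(3) is Proposition~\ref{P} for $u\equiv1$.
Assertion~(4) is Proposition~\ref{P} for $u(x,t)=G(x,y,t+s)$, which by Lemma~\ref{L} is a classical
solution bounded on each $\Ob\times[0,T]$.
The proposition also shows that a bounded classical solution with data $(\phi,\psi)$ must be given
by \eqref{sol}.

Only existence remains. Define $u$ by \eqref{sol} for $t>0$ and by the data for $t=0$.
It is bounded by assertions~(1) and (3).
Lemma~\ref{L}\,(1) allows differentiation under the integral sign, so $u$ is smooth and
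$\partial_tu=Lu$ on $\Ob\times(0,\infty)$.
By Lemma~\ref{L}\,(3), $u$ is continuous on $\Omega\times[0,\infty)$.

Finally, let $x,x_0\in\partial\Omega$, and put
$\Psi(x',s):=\int_{\partial\Omega}\Gamma_{N-1}(x'-y',s)\psi(y)\,\dee\sigma(y)$.
Since $G(x,\cdot,t)=H(x,\cdot,t)$, assertion~(3) and \eqref{F} give
\[
u(x,t)-\psi(x_0)=\int_\Omega H(x,y,t)\bigl[\phi(y)-\psi(x_0)\bigr]\dee y
+\int_0^t\bigl[\Psi(x',t-\tau+k\tau)-\psi(x_0)\bigr]p(\tau,t-\tau)\,\dee\tau ,
\]
as well as
\[
\int_\Omega H\,\dee y=2\int_0^t\Gamma_1(\tau,t-\tau)\,\dee\tau\le2\sqrt{\frac t\pi},\qquad
\int_0^tp(\tau,t-\tau)\,\dee\tau=\int_{\partial\Omega}H\,\dee\sigma\le1 .
\]
Consequently
\[
|u(x,t)-\psi(x_0)|\le C\sqrt t+\sup_{0<s\le(1+k)t}|\Psi(x',s)-\psi(x_0)|,
\]
which tends to zero as $(x,t)\to(x_0,0^+)$ by ($\Gamma$2).
So the restriction of $u$ to $\partial\Omega\times[0,\infty)$ is continuous,
and $u$ is a classical solution.
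$\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{T2}.}
Put $q:=r/\sqrt t$, so that $h=e^{-q^2/4}/(1+q+\sqrt t)$.
\vspace{3pt}

\noindent
\underline{Step 1.} We establish \eqref{bound}.
For $0<\tau<t$, the time $\theta:=t-\tau+k\tau$ lies in $[\lambda t,\Lambda t]$. Therefore
\begin{equation}
\label{freeze}
\Bigl(\frac\lambda\Lambda\Bigr)^{\frac{N-1}2}\Gamma_{N-1}(\cdot,\lambda t)
\le\Gamma_{N-1}(\cdot,\theta)
\le\Bigl(\frac\Lambda\lambda\Bigr)^{\frac{N-1}2}\Gamma_{N-1}(\cdot,\Lambda t).
\end{equation}
In view of \eqref{F}, it suffices to show that $I:=\int_0^tp(r+\tau,t-\tau)\,\dee\tau$ lies between
$h/7$ and $7h$. The variable
\[
\xi:=\frac{r+\tau}{2\sqrt{t-\tau}}+\sqrt{t-\tau}
\quad\mbox{satisfies}\quad
\xi^2=\frac{(r+\tau)^2}{4(t-\tau)}+r+t,\qquad
\frac{\dee\xi}{\dee\tau}=\frac{r+\tau}{4(t-\tau)^{3/2}},
\]
and it increases from $\zeta:=q/2+\sqrt t$ to $\infty$. Since $\zeta^2=q^2/4+r+t$, we get
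\begin{equation}
\label{I}
I=\frac2{\sqrt\pi}\,e^{r+t}\int_\zeta^\infty e^{-\xi^2}\,\dee\xi
=\frac2{\sqrt\pi}\,e^{-\frac{q^2}4}\int_0^\infty e^{-\eta^2-2\zeta\eta}\,\dee\eta .
\end{equation}
We have $\eta^2+2\zeta\eta\le2$ for $0\le\eta\le1/(1+\zeta)$, and
$\eta^2+2\zeta\eta\ge2(1+\zeta)\eta-1$ for all $\eta$.
So the last integral lies between $e^{-2}/(1+\zeta)$ and $e/(2+2\zeta)$.
As $1+\zeta\le1+q+\sqrt t\le2+2\zeta$, it follows that
\[
\frac h7\le\frac{2}{e^2\sqrt\pi}\,h\le I\le\frac{2e}{\sqrt\pi}\,h\le7h .
\]

\noindent
\underline{Step 2.} We compare $h$ with $h_1$ and $h_2$.
In $D_1$ both $q$ and $t$ are bounded, so $C^{-1}\le h\le1$. Outside $D_1$, the definitions give
\[
h_1=\frac{Mh}{\sqrt{4\pi}},\qquad h_2=\sqrt2\,e^{-\frac{q^2}4}h_1,\qquad
M:=\begin{cases}
1+(1+q)/\sqrt t & \mbox{in }D_2\cup D_4,\\
(q+\sqrt t)(1+q+\sqrt t) & \mbox{in }D_3 .
\end{cases}
\]
Since $(2+q)^2e^{-q^2/4}$ is bounded, it is enough to check that $1\le M\le(2+q)^2$.
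In $D_3$ this holds because $q\ge\sqrt6$ and $t<1$.
In $D_2\cup D_4$ we have $\sqrt t\,(q+\sqrt t)=r+t\ge1$.
This gives $1/\sqrt t\le1+q$ when $t<1$, and the same inequality is trivial when $t\ge1$.
Hence $1\le M\le1+(1+q)^2\le(2+q)^2$, and assertion~(2) is proved.
$\Box$

\end{document}
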